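\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\Ext}{\textnormal{\textsc{Extract}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{An Elementary Proof of Quadratic-Time APSP and Matrix Multiplication in Classes of Linear Neighborhood Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Duron, Pilipczuk, Soko{\l}owski, and Toru\'nczyk recently proved that, in every graph class of linear neighborhood complexity, $\Oh(n^2)$ time suffices to
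\begin{itemize}
\item solve \textsc{All-Pairs Shortest Paths}, and
\item preprocess the adjacency matrix so that each matrix-vector product takes $\Oh(n)$ time.
\end{itemize}
Their proof uses Haussler's packing lemma, a string data structure, two intermediate graph representations, and an interval data structure based on table lookup.

We give a short proof that needs none of these and invokes no external result. A single greedy pass pairs up vertices with nearly equal neighborhoods. Repeating it yields a sequence of geometrically shrinking graphs, on which both problems are solved by direct recursion. The same pass also derandomizes their linear-time construction of sd-degeneracy sequences.
\end{abstract}

\section{Introduction}

A graph class has \emph{linear neighborhood complexity} if, in each of its graphs, the vertices have only $\Oh(|A|)$ different neighborhoods within any nonempty vertex set $A$. Planar graphs have this property. So do classes of bounded expansion, twin-width, or merge-width (see~\cite{BDPST}) and, by a recent theorem, all small classes~\cite{SZZ}. An algorithm that relies on this property alone therefore applies widely, and needs no decomposition as part of its input.

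For \textsc{All-Pairs Shortest Paths} (APSP) in unweighted graphs, quadratic time was known on graphs of bounded twin-width given with a contraction sequence~\cite{BMT}. Without such a witness, a series of works solved APSP or matrix multiplication, in various degrees of generality, within polylogarithmic factors of quadratic time~\cite{ABM,BGKM,KLO,CMY}. Bonnet, Duron, Pilipczuk, Soko{\l}owski, and Toru\'nczyk~\cite{BDPST} then removed these factors for all classes of linear neighborhood complexity.

To our knowledge, theirs is the only proof of the optimal bounds. It has four stages.
\begin{enumerate}
\item Haussler's packing lemma~\cite{Haussler} shows that many pairs of vertices have nearly equal neighborhoods.
\item Longest-common-extension queries~\cite{LV} locate these pairs, which gives an sd-degeneracy sequence.
\item Algorithms from~\cite{BDSZ,BGKM} turn the sequence into a signed tree model, and the model into an interval biclique partition. Matrix multiplication then follows from~\cite{BGKM}.
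\item Breadth-first search is run on the partition with a data structure for interval intersections. This structure is made linear by two rounds of bootstrapping on top of a lookup table.
\end{enumerate}

\subsection{Our results}

We reprove both bounds from first principles. Below, $c$ is the constant in the neighborhood complexity (see Section~\ref{sec:prelim}). All algorithms are deterministic, and $\Oh(\cdot)$ hides only absolute constants.

\begin{theorem}[{cf.~\cite[Theorem 6]{BDPST}}]\label{thm:apsp}
An $n$-vertex graph of $c$-linear neighborhood complexity can be preprocessed in $\Oh(n^2)$ time so that a shortest-path tree from any source is found in $\Oh(c^2n)$ time. Hence APSP takes $\Oh(c^2n^2)$ time.
\end{theorem}

\begin{theorem}[{cf.~\cite[Theorem 7]{BDPST}}]\label{thm:mult}
The adjacency matrix $M$ of an $n$-vertex graph of $c$-linear neighborhood complexity can be preprocessed in $\Oh(n^2)$ time so that, for any $n$-vector $X$ over an abelian group, $MX$ is computed in $\Oh(c^2n)$ time. Hence $MN$ is computed in $\Oh(c^2n^2)$ time for every $n\times n$ matrix $N$.
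\end{theorem}

The proof has two new ingredients. The first replaces stages 1 and 2. It is a greedy pass that finds $n/4$ disjoint pairs such that each vertex distinguishes only $\Oh(c^2)$ of them (Lemma~\ref{lem:pairs}). Folding most of these pairs gives a smaller graph that predicts each row of $M$ up to $\Oh(c^2)$ errors, and Theorem~\ref{thm:mult} follows by recursion.

The second ingredient replaces stages 3 and 4. It is a four-line procedure that lists the undiscovered neighbors of a vertex by querying the smaller graph (Lemma~\ref{lem:extract}). A call at recursion depth $i$ carries a list of $\Oh(c^2i)$ exceptions. This is affordable because there are at most $(7/8)^in$ such calls.

As a by-product, we strengthen the two other results of~\cite{BDPST} that lead up to these bounds. There, an sd-degeneracy sequence of constant width is computed either in $\Oh_c(n^2)$ time or in \emph{expected} linear time~\cite[Theorems 1 and 2]{BDPST}.

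\begin{theorem}\label{thm:sdd}
Given the adjacency lists of a graph of $c$-linear neighborhood complexity with $n$ vertices and $m$ edges, an sd-degeneracy sequence of width at most $256c^2$ can be computed deterministically in $\Oh(n+m)$ time.
\end{theorem}

Theorem~\ref{thm:sdd} is not needed for Theorems~\ref{thm:apsp} and~\ref{thm:mult}. We do not treat the further results of~\cite{BDPST} on higher VC density, arbitrary interval biclique partitions, or small cliques.

Several ideas that we use come from earlier work. Matchings with few crossings are due to Welzl and Chazelle~\cite{Welzl,CW}. Grouping vertices by their neighborhoods in a small set appears in~\cite{DK,BDPST,CM}. In those papers the set is random, whereas we choose it greedily. Removing a constant fraction of near-twins per round is the scheme of~\cite{BDPST}, and goes back to versatile twin-width~\cite{tww2}. Our error sets play the role of the transversal pairs of a signed tree model~\cite{BDSZ}. Computing a product by correcting the result for a similar row is an idea of Bj\"orklund and Lingas~\cite{BL}. Speeding up a graph search by deleting reported vertices from a data structure is classical~\cite{IA}.

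\section{Preliminaries}\label{sec:prelim}

We consider finite simple undirected graphs. The algorithms run on a RAM and use only arrays, lists, and counters. A group addition or subtraction counts as one step. Until Section~\ref{sec:linear}, we access the input through its adjacency matrix $M$, which can be built in $\Oh(n^2)$ time.

Let $c$ be a positive integer, known to the algorithms. A graph $G$ has \emph{$c$-linear neighborhood complexity} ($c$-LNC) if
\[
|\{N_G(v)\cap A : v\in V(G)\}|\le c|A| \qquad\text{for every nonempty } A\subseteq V(G).
\]
Induced subgraphs inherit this property. A class has linear neighborhood complexity when one value of $c$ works for all its graphs. Throughout, we set
\[
t:=4c \qquad\text{and}\qquad k:=9t^2 .
\]

A vertex $w$ \emph{separates} a pair $\{u,v\}$ if it is adjacent to exactly one of $u$ and $v$; we allow $w\in\{u,v\}$. We write $\sd_G(u,v):=|N_G(u)\mathbin{\triangle}N_G(v)|$ for the number of vertices that separate the pair.

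\section{Finding near-twins greedily}\label{sec:greedy}

The next lemma is the only place where neighborhood complexity is used. Theorems~\ref{thm:apsp} and~\ref{thm:mult} only need the case $U=V(G)$.

\begin{lemma}\label{lem:pairs}
Let $G$ be an $n$-vertex graph with $c$-LNC, and let $U\subseteq V(G)$ with $|U|\ge2$. In $\Oh(n^2)$ time one can find at least $|U|/4$ disjoint pairs in $U$ such that every vertex of $G$ separates at most $t^2$ of them.
\end{lemma}

\begin{proof}
We maintain a set $A\subseteq V(G)$, initially empty, and the partition $\mathcal P$ of $U$ into \emph{classes} of vertices with the same neighborhood in $A$. The \emph{minority} of a vertex $w$ in a class $X$ is the smaller of $X\cap N_G(w)$ and $X\setminus N_G(w)$, with ties broken arbitrarily.

Visit each vertex $w$ of $G$ once, in any order. If its minorities in the current classes have total size more than $t^2$, add $w$ to $A$. This splits every class in which its minority is nonempty. After the last visit, pair up the vertices inside each class, leaving at most one per class unpaired.

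\medskip\noindent\textbf{Separation.}
A vertex of $A$ separates no pair. Let $w\notin A$. Classes only get split, so each output pair was inside one class when $w$ was visited. If $w$ separates the pair, then the pair meets the minority of $w$ in that class. These minorities had at most $t^2$ vertices in total, and the pairs are disjoint. So $w$ separates at most $t^2$ pairs.

\medskip\noindent\textbf{Number of pairs.}
Consider the potential
\[
\Phi:=\sum_{X\in\mathcal P}\bigl(|X|-1\bigr)+\sum_{X\in\mathcal P}\max\bigl(|X|-t,\,0\bigr),
\]
which always lies between $0$ and $2|U|$. Splitting a class lowers the first sum by $1$. It never raises the second sum, and lowers it by $t$ if both parts have at least $t$ vertices.

When $w$ is added to $A$, either more than $t$ of its minorities are nonempty, or one of them has more than $t$ vertices. In both cases $\Phi$ drops by at least $t$. Therefore $|A|\le 2|U|/t=|U|/(2c)$ at the end, and $c$-LNC gives
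\[
|\mathcal P|\le\max(1,c|A|)\le |U|/2 .
\]
We thus obtain at least $(|U|-|\mathcal P|)/2\ge|U|/4$ pairs.

\medskip\noindent\textbf{Time.}
Each visit reads one row of $M$ and takes $\Oh(n)$ time.
\end{proof}

A \emph{folding} of $G$ is a map $p$ from $V(G)$ onto a subset $V'\subseteq V(G)$, such that every vertex of $V'$ has at most two preimages. The \emph{error set} of a vertex $x$ is
\[
\Err(x):=\{y\in V(G) : M[x,y]\ne M[p(x),p(y)]\}.
\]

\begin{lemma}\label{lem:fold}
Let $G$ be a graph with $c$-LNC and $n\ge2$ vertices. In $\Oh(n^2)$ time one can compute a folding of $G$ onto at most $7n/8$ vertices, together with its error sets, such that $|\Err(x)|\le k$ for every $x$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pairs} with $U=V(G)$. By double counting, the values $\sd_G(u,v)$ of the pairs sum to at most $t^2n$. Hence fewer than $n/8$ pairs have $\sd_G(u,v)>8t^2$, and we discard them. More than $n/8$ pairs remain. Order each of them as $(u,v)$ and set $p(u):=v$. Let $p$ fix all other vertices.

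If $y\in\Err(x)$, then
\[
M[x,y]\ne M[p(x),y] \qquad\text{or}\qquad M[p(x),y]\ne M[p(x),p(y)].
\]
The first case holds for $\sd_G(x,p(x))\le8t^2$ vertices $y$. In the second case, $(y,p(y))$ is one of the at most $t^2$ pairs separated by $p(x)$. So $|\Err(x)|\le9t^2=k$. The values $\sd_G(u,v)$ and the error sets are read off $M$ in $\Oh(n^2)$ time.
\end{proof}

Apply Lemma~\ref{lem:fold} to $G$, then to the subgraph induced by the image of the folding, and so on until one vertex is left. The running times form a geometric series, so we obtain the following.

\begin{corollary}\label{cor:hier}
Given an $n$-vertex graph $G$ with $c$-LNC, one can compute in $\Oh(n^2)$ time
\begin{itemize}
\item sets $V(G)=V_0\supseteq V_1\supseteq\dots\supseteq V_L$ with $|V_i|\le(7/8)^in$ and $|V_L|=1$, and
\item for each $i<L$, a folding $p_i$ of $G[V_i]$ onto $V_{i+1}$, with its lists of preimages and its error sets $\Err_i(x)$, each of size at most $k$.
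\end{itemize}
\end{corollary}

We call this a \emph{folding hierarchy} of $G$. Note that
\begin{equation}\label{eq:sum}
\sum_{i=0}^{L}(i+1)|V_i|\le n\sum_{i\ge0}(i+1)(7/8)^i=64n .
\end{equation}

\section{Neighbor listing in graphs given with a folding hierarchy}\label{sec:extract}

Breadth-first search repeatedly asks for the undiscovered neighbors of a vertex $x$. We would like to pass this question on to $p(x)$ in the next graph and unfold the answer. That answer is unreliable on $\Err(x)$, so we tell the next level to leave the images of these vertices alone, and we check them directly.

Fix a folding hierarchy, and write $N_i(x):=N_G(x)\cap V_i$. Level $i$ keeps a set $W_i\subseteq V_i$. Initially $W_0$ is arbitrary, and $W_i=V_i$ for $i\ge1$. For $i<L$, level $i$ also keeps an array $F_i$ indexed by $V_{i+1}$, whose entries are initially undefined. The user only calls $\Ext_0$; the other levels are reached by recursion.

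\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
$\Ext_i(x,Z)$, where $x\in V_i$ and $Z\subseteq V_i$:
\begin{enumerate}
\item If $i=L$, return $\emptyset$. Otherwise, set $x':=p_i(x)$ and $T:=\emptyset$.
\item If $F_i[x']$ is undefined, set $F_i[x']:=p_i(Z\cup\Err_i(x))$ and $T:=\Ext_{i+1}(x',F_i[x'])$.
\item Set $C:=\Err_i(x)\cup p_i^{-1}(F_i[x']\cup T)$.
\item Return the vertices of $C$ that lie in $(W_i\cap N_i(x))\setminus Z$, and delete them from $W_i$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:extract}
Every call $\Ext_i(x,Z)$ returns, and deletes from $W_i$, exactly the set $(W_i\cap N_i(x))\setminus Z$. Moreover, a sequence of calls $\Ext_0(x,\emptyset)$ with distinct vertices $x$ takes $\Oh(kn)$ time in total, including initialization.
\end{lemma}

\begin{proof}
\textbf{Correctness.}
We use downward induction on $i$. The case $i=L$ holds because $G[V_L]$ has no edge. Let $i<L$, and drop the index from $p_i$, $\Err_i$, and $F_i$. By the definition of error sets,
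\begin{equation}\label{eq:agree}
\text{for } y\in V_i\setminus\Err(x),\qquad y\in N_i(x)\iff p(y)\in N_{i+1}(x').
\end{equation}

\begin{claim}\label{clm:inv}
Before and after each call at level $i$, we have $p(W_i)\subseteq W_{i+1}$.
\end{claim}

\begin{proof}[Proof of claim]
This is true initially. During a call, $W_{i+1}$ loses exactly $T$. So consider $y\in W_i$ with $p(y)\in T$. Then the recursive call in step~2 took place, and by induction $p(y)\in N_{i+1}(x')$ and $p(y)\notin p(Z\cup\Err(x))$. Hence $y\notin Z$, and $y\in N_i(x)$ by~\eqref{eq:agree}. Since $y\in C$, step~4 deletes $y$ from $W_i$.
\end{proof}

It remains to show that every $y\in(W_i\cap N_i(x))\setminus Z$ belongs to $C$. This is clear if $y\in\Err(x)$ or $p(y)\in F[x']$. Otherwise, \eqref{eq:agree} gives $p(y)\in N_{i+1}(x')\setminus F[x']$. By the end of step~2, the call $\Ext_{i+1}(x',F[x'])$ has been made, either now or earlier. By induction, and since $W_{i+1}$ only shrinks, $p(y)$ is then absent from $W_{i+1}$. But by Claim~\ref{clm:inv}, it was present when the current call began. So $p(y)\in T$, and $y\in C$.

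\medskip\noindent\textbf{Time.}
There are at most $|V_i|$ calls at level $i$. This holds by assumption for $i=0$, and by the test in step~2 for $i\ge1$. The argument $Z$ is empty at level $0$ and gains at most $k$ elements per level. Thus $|Z|\le ki$ and $|F_i[x']|\le k(i+1)$ at level $i$, and
\[
|C|\le k+2k(i+1)+2|T|.
\]
We store $W_i$ as a Boolean array, and $Z$, $T$, $C$, $F_i[x']$ as lists. In step~4, we mark $Z$ in a scratch array, scan $C$, and unmark $Z$. Each test takes constant time, with adjacency read from $M$. So a call costs $\Oh(k(i+1)+|T|)$, apart from its recursive call.

The sets $T$ obtained at level $i$ are disjoint subsets of $V_{i+1}$, since their elements get deleted from $W_{i+1}$. Level $i$ therefore costs $\Oh(k(i+1)|V_i|)$ in total, which also covers its initialization. By~\eqref{eq:sum}, these costs sum to $\Oh(kn)$.
\end{proof}

\section{Wrap-up: shortest paths and matrix products}

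For both theorems, the preprocessing is Corollary~\ref{cor:hier}. Recall that $k=144c^2$.

\begin{proof}[Proof of Theorem~\ref{thm:apsp}]
Run breadth-first search from the source $r$, with $W_0:=V(G)\setminus\{r\}$ as the set of undiscovered vertices. When a vertex $x$ leaves the queue, call $\Ext_0(x,\emptyset)$. By Lemma~\ref{lem:extract}, this returns exactly the undiscovered neighbors of $x$. Enqueue them, with parent $x$ and distance one more than that of $x$. Each vertex leaves the queue at most once, so the search takes $\Oh(kn)$ time. For APSP, repeat it from every source, reinitializing the sets $W_i$ and the arrays $F_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $M_i$ be the adjacency matrix of $G[V_i]$, so that $M_0=M$ and $M_L=0$. For $i<L$, let $P_i$ be the $V_i\times V_{i+1}$ matrix with ones at the positions $(x,p_i(x))$ and zeros elsewhere. The $(x,y)$ entry of $P_iM_{i+1}P_i^{\mathsf T}$ is $M[p_i(x),p_i(y)]$. Hence
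\[
M_i=P_iM_{i+1}P_i^{\mathsf T}+S_i,
\]
where $S_i$ has entries in $\{-1,0,1\}$ and its row $x$ is supported on $\Err_i(x)$. So $M_iX$ is obtained from one product with $M_{i+1}$ and $\Oh(k|V_i|)$ further steps. By~\eqref{eq:sum}, the total is $\Oh(kn)$. To compute $MN$, treat the columns of $N$ one at a time.
\end{proof}

\section{Finding an sd-degeneracy sequence in deterministic linear time}\label{sec:linear}

An \emph{sd-degeneracy sequence of width at most $d$}~\cite{BDSZ} reduces a graph to one vertex by the following steps: name two distinct remaining vertices $u,v$ with $\sd(u,v)\le d$ in the remaining graph, and delete $u$. We obtain one by iterating Lemma~\ref{lem:pairs}. To keep the time linear, we only pair vertices from the half of lower degree, an idea taken from~\cite{BDPST}.

\begin{proof}[Proof of Theorem~\ref{thm:sdd}]
First, the algorithm of Lemma~\ref{lem:pairs} can be run on adjacency lists in time $\Oh(n+\sum_{u\in U}\deg(u))$, by standard partition refinement~\cite{PT}. Scan the lists of $U$ to obtain $N(w)\cap U$ for every $w$, and store the class of each vertex and the size of each class. One pass over $N(w)\cap U$ gives $|X\cap N(w)|$ for all classes $X$ that meet $N(w)$; in the other classes the minority is empty. A second pass performs the splits, if any.

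Now bucket-sort the vertices by their degrees $d_1\ge\dots\ge d_n$ in $G$, and keep the remaining vertices in this order. Suppose that round $i$ starts with an induced subgraph $H_i$ on $n_i\ge3$ vertices. Let $U_i$ consist of its last $\lceil n_i/2\rceil$ vertices. Lemma~\ref{lem:pairs}, applied to $H_i$ and $U_i$, gives at least $n_i/8$ pairs whose values $\sd_{H_i}$ sum to at most $t^2n_i$. Thus more than $n_i/16$ of them satisfy $\sd_{H_i}\le16t^2$. Append these pairs to the sequence, and delete the first vertex of each. When only two vertices remain, append that pair and stop.

\medskip\noindent\textbf{Correctness.}
The pairs of one round are disjoint, and deleting other vertices cannot increase $\sd(u,v)$. So the width is at most $16t^2=256c^2$.

\medskip\noindent\textbf{Time.}
We read the original adjacency lists and skip deleted vertices. Round $i$, including the evaluation of $\sd_{H_i}$ on its pairs, then takes time $\Oh(n_i+\sum_{u\in U_i}\deg_G(u))$. Since $n_i\le16(n_i-n_{i+1})$, the terms $n_i$ sum to at most $16n$.

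Each $u\in U_i$ has at least $\lfloor n_i/2\rfloor$ predecessors in the sorted order. Hence $\deg_G(u)\le d_{\lceil j/2\rceil}$ for all $1\le j\le n_i$, and
\[
\sum_i\sum_{u\in U_i}\deg_G(u)\le\sum_i 16\sum_{n_{i+1}<j\le n_i}d_{\lceil j/2\rceil}\le32\sum_{j=1}^nd_j=64m.\qedhere
\]
\end{proof}

\paragraph{AI Disclosure.} The proofs and the text of this paper were produced by an AI model.

\end{document}
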